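\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}

\title{The coefficients of Bloch functions with positive real part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a singular Zygmund measure with nonnegative Fourier coefficients,
which answers a question of F.~Holland in the negative, and we determine
exactly how smooth such a measure can be. We also prove that the Taylor
coefficients of every Bloch function with positive real part belong to
$\ell^p$ for all $p>2$, and we find the largest possible order of growth of
the partial sums of their squared moduli.
\end{abstract}
\maketitle

Let $\PP$ be the class of analytic functions
\[
f(z)=1+\sum_{n=1}^\infty a_nz^n
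\]
with positive real part in the unit disc $\D$. The real part of such a function
is the Poisson integral of a probability measure $\mu$ on the unit circle $\T$,
and $a_n=2\widehat\mu(n)$. We say that $f$ is a Bloch function if
\[
B(f)=\sup_{z\in\D}\,(1-|z|)|f'(z)|<\infty .
\]
There are two other ways of recognizing these functions. The first is in terms
of the measure: $B(f)$ is finite if and only if $\mu$ is a Zygmund measure,
which means that $|\mu(J)-\mu(J')|/|J|$ is bounded over all pairs of adjacent
arcs $J,J'$ of the same length (see \cite{DSS66}). The second applies when all
$a_n$ are nonnegative. Set
\[
I_k=\{n:\ 2^k\le n<2^{k+1}\},\qquad s_k=\sum_{n\in I_k}a_n,\qquad k\ge0,
\]
and call the sets $I_k$ blocks. Since now $|f'(z)|\le f'(|z|)$, the number
$B(f)$ is comparable to $\sup_ks_k$, and $f$ is in the little Bloch space if
$s_k\to0$.

A Zygmund measure can be singular, as was shown by Piranian \cite{Piranian66}
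and Kahane \cite{Kahane69}. It can even be much smoother than the definition
requires. For a sufficiently regular sequence $(\omega_k)$, there is a singular
probability measure with $|\mu(J)-\mu(J')|\le\omega_k|J|$ for
$|J|\asymp 2^{-k}$ precisely when $\sum\omega_k^2=\infty$; see
\cite{Kahane69}, \cite{Shapiro68} and \cite{AAN99}. These constructions give no
control of the signs of the Fourier coefficients. The classical source of
singular measures with nonnegative coefficients is the Riesz products, but a
singular Riesz product is not a Zygmund measure \cite{Duren65}.

Two problems of F.~Holland on this class appear in Hayman's collection
\cite[Problems 5.68 and 5.69]{HL19}. One asks for the rate of growth of
$\sum_{n\le N}|a_n|^2$ when $f\in\PP$ is a Bloch function. The other asks
whether $\sum a_n^2<\infty$ if in addition $a_n\ge0$ for all $n$. It is remarked
there that an affirmative answer would give $\sum|a_n|^4<\infty$ for every Bloch
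function in $\PP$. In this note we settle both problems. The rate of growth is
$\sqrt{\log N}$. The answer to the second question is negative, even in the
little Bloch space, and we find the exact condition on the size of $s_k$ that
separates the two possible answers. The suggested consequence is nevertheless
true, and it holds with any exponent $p>2$ in place of $4$. We prove the upper
estimates first and leave the examples to the end. Throughout, $m$ is normalized
Lebesgue measure on $\T$, $\|\cdot\|_p$ is the norm in $L^p(m)$, and $C$ and
$c$ denote positive absolute constants.

We first count the large coefficients of a function $f\in\PP$ with $a_n\ge0$.
Fix $\varepsilon>0$ and an integer $p\ge0$, and suppose that $s_k\le b$ for all
$k\ge p-1$, where $b>0$ and $I_{-1}=\emptyset$. Let $E$ be a finite set of
integers $n\ge2^p$ with $a_n>\varepsilon$. Assume that the indices of the blocks
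met by $E$ lie in one residue class modulo $3$. Put $E_k=E\cap I_k$ and
$t=\varepsilon/(6b)$. Then $t\,\#E_k\le1/6$, so that the Riesz products
\[
R_k(\theta)=\prod_{j\le k}\Bigl(1-t\sum_{n\in E_j}\cos n\theta\Bigr),
\qquad R_{-1}=1,
\]
are positive. If $E_k\ne\emptyset$, the degree of $R_{k-1}$ is less than
$2^{k-1}$. Hence the numbers $n+\nu$, with $n\in E_k$ and $\nu$ a frequency of
$R_{k-1}$, exceed that degree and lie in $I_{k-1}\cup I_k\cup I_{k+1}$. It
follows by induction that
\[
\widehat R_k(0)=1,\qquad |\widehat R_k(\nu)|\le t\quad(\nu\ne0),
\]
because each new coefficient has modulus at most $\frac t2(1+t\,\#E_k)$.
For $n\in E_k$ we therefore have
\[
\int_\T R_{k-1}\cos n\theta\,d\mu
=\frac12\sum_\nu\widehat R_{k-1}(\nu)\,a_{n+\nu}
\ge\frac12(\varepsilon-3tb)=\frac\varepsilon4 .
\]
So the $k$th factor lowers the integral of the product against $\mu$ by at least
$t\varepsilon\,\#E_k/4$. This integral starts at $1$ and stays positive, whence
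$\#E\le24b/\varepsilon^2$. Adding the three residue classes, we obtain
\begin{equation}\label{count}
\#\{n\ge2^p:\ a_n>\varepsilon\}\le\frac{72}{\varepsilon^2}\,\sup_{k\ge p-1}s_k .
\end{equation}

Suppose now that $s_k\le\omega_k$, where $(\omega_k)$ is nonincreasing. The
indices $n\in I_k$ with $a_n\le2/(k+1)$ contribute at most $2\omega_k/(k+1)$ to
$\sum a_n^2$. For any other $n\in I_k$ we choose $j\ge0$ such that
$2^{-j}<a_n\le2^{1-j}$, which is possible since $a_n\le2$, and we observe that
$k\ge2^j$. By \eqref{count} with $p=2^j$, the indices associated with a given
$j$ contribute at most $288\,\omega_{2^j-1}$ in all. Finally,
\[
\sum_{2^j<K}\omega_{2^j-1}\le2\sum_{k<K}\frac{\omega_k}{k+1}
\]
by monotonicity. This gives the first half of our main result.

\begin{thm}\label{positive}
Let $\omega_0\ge\omega_1\ge\cdots>0$. If $f\in\PP$ has nonnegative coefficients
and $s_k\le\omega_k$ for all $k$, then
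\[
\sum_{n<2^K}a_n^2\le600\sum_{k<K}\frac{\omega_k}{k+1},\qquad K=1,2,\ldots
\]
In particular, $f\in H^2$ if $\sum\omega_k/(k+1)<\infty$. If this series
diverges, then there is an $f\in\PP$ with nonnegative coefficients and
$s_k\le\omega_k$ for all $k$ whose measure $\mu$ is singular, so that
$\sum a_n^2=\infty$.
\end{thm}

The second half is proved by the first example below. With
$\omega_k=1/\log(k+2)$ it yields a counterexample to Holland's question in the
little Bloch space, while no counterexample exists with
$\omega_k=(\log(k+2))^{-1-\delta}$, $\delta>0$. Thus the sign condition moves
the borderline from $\sum\omega_k^2=\infty$ to $\sum\omega_k/(k+1)=\infty$. We
also see that a Bloch function in $\PP$ with nonnegative coefficients only just
fails to be in $H^2$. By \eqref{count} its coefficients are in weak $\ell^2$,
and by the theorem $\sum_{n\le N}a_n^2=O(\log\log N)$. We do not know the best
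rate in this last estimate.

From now on we allow arbitrary coefficients. Let
$d\lambda=(2\pi)^{-1}\log(1/|z|)\,dx\,dy$. For smooth functions $\varphi$ on the
closed disc, Green's formula reads
\begin{equation}\label{green}
\int_\T\varphi\,dm-\varphi(0)=\int_\D\Delta\varphi\,d\lambda .
\end{equation}
Since $\rho\log(1/\rho)\le1-\rho$, we have for every $\varphi\ge0$
\begin{equation}\label{polar}
\int_\D\varphi\,d\lambda\le\int_0^1(1-\rho)\int_\T\varphi(\rho\zeta)\,dm(\zeta)\,d\rho .
\end{equation}
Let $f\in\PP$ be a nonconstant Bloch function, let $N\ge2$, and set $r=1-1/N$
and $U(z)=\re f(rz)$. We insert an exponential damping factor with a free
parameter $T>0$, as in Jones' interpolation formula (\cite{Jones83}, see also
\cite{NOS04}). Applying \eqref{green} to $e^{-U/T}$, we get
\[
\int_\D|\nabla U|^2e^{-U/T}\,d\lambda
=T^2\Bigl(\int_\T e^{-U/T}\,dm-e^{-1/T}\Bigr)\le T .
\]
The mean of $U$ on each circle about the origin is $1$, so \eqref{polar} gives
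\[
\int_\D|\nabla U|^2\,U\,d\lambda
\le B(f)^2\int_0^1\frac{r^2(1-\rho)}{(1-r\rho)^2}\,d\rho\le B(f)^2\log N .
\]
We add these estimates by means of the inequality $1\le e^{-U/T}+U/T$ and choose
$T=B(f)\sqrt{\log N}$. The result is
\[
\sum_{n=1}^\infty|a_n|^2r^{2n}=4\int_\D|\nabla U|^2\,d\lambda\le8B(f)\sqrt{\log N}.
\]
As $r^{2N}\ge1/16$, we have the upper bound in the next theorem.

\begin{thm}\label{growth}
For every Bloch function $f\in\PP$ and every $N\ge2$,
\[
\sum_{n\le N}|a_n|^2\le128\,B(f)\sqrt{\log N}.
\]
There is a Bloch function in $\PP$ for which the left side is at least
$c\sqrt{\log N}$ for all large $N$.
\end{thm}

The lower bound is attained by Kahane's measure, as we shall check below.
Theorem~\ref{growth} is simple enough that it may be known to specialists, but
we have no reference for it.

To obtain $\ell^p$ estimates we must replace the first $N$ integers by an
arbitrary set of $N$ integers, and this requires more work. Let $\UU$ be the
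class of positive functions $u$, harmonic in a neighborhood of
$\overline\D$, such that
\[
u(0)\le1,\qquad(1-|z|)|\nabla u(z)|\le1\quad(z\in\D).
\]
This class contains the constant $1$ and is preserved by the dilations
$u(z)\mapsto u(\rho z)$, $0<\rho<1$. For $x\ge1$ let $\Lambda(x)$ be the least
number such that
\[
\int_\T|g|^2u\,dm\le\Lambda(x)\|g\|_2^2
\]
for all $u\in\UU$ and all trigonometric polynomials $g$ with at most $x$ terms.
Then $\Lambda$ is nondecreasing, $1\le\Lambda(x)\le x$, and $\Lambda(x)=1$ for
$1\le x<2$. We put $\Lambda(x)=1$ also for $0<x<1$. We will derive a recursive
inequality for $\Lambda$ from two estimates, one for frequencies that occupy few
blocks and one for frequencies that are thinly spread over many.

The first estimate is standard. If $u\in\UU$, and if $h$ is a trigonometric
polynomial whose frequencies $-n$ have $n$ in a union of $M$ blocks, then
\begin{equation}\label{few}
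\Bigl|\int_\T hu\,dm\Bigr|\le CM\|h\|_1 .
\end{equation}
Indeed, fix a smooth function $\phi$ supported in $(1/2,2)$ with
$\sum_{k\ge0}\phi(2^{-k}t)=1$ for $t\ge1$, and let
$u_k=\sum_{n\ge1}\phi(2^{-k}n)\widehat u(n)e^{in\theta}$. In the integral we may
replace $u$ by a sum of at most $2M$ of the functions $u_k$, so it is enough to
see that $\|u_k\|_\infty\le C$. With $\rho=\exp(-2^{-k})$ and
$\psi(t)=\phi(t)e^t/t$, the function $u_k$ is the convolution of
\[
\sum_{n\ge1}n\widehat u(n)\rho^ne^{in\theta}\qquad\text{and}\qquad
2^{-k}\sum_{n\ge1}\psi(2^{-k}n)e^{in\theta}.
\]
The first of these is bounded by $C2^k$ because $u\in\UU$. The second has $L^1$
norm at most $C2^{-k}$ by the Poisson summation formula.

The second estimate is the following. Let $x\ge2$, and let $G$ be an analytic
polynomial with $G(0)=0$ which has at most $x$ terms in all and at most $y$ terms
in each block. Then, for $u\in\UU$,
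\begin{equation}\label{thin}
\int_\T|G|^2u\,dm\le C(\log x)\,\Lambda(y)\,\|G\|_2^2 .
\end{equation}
This is a relative of the weighted Littlewood--Paley inequalities in
\cite{Wilson08}. The weight has no uniform upper bound here, but the sparseness
of $G$ lets us ignore the places where it exceeds $x$. Assume that $\|G\|_2=1$,
so that the coefficients of $G$ have $\ell^1$ norm at most $\sqrt x$. Set $v=1+u$
and
\begin{gather*}
X=\int_\T|G|^2v\,dm,\qquad Y=4\int_\D|G'|^2v\,d\lambda,\\
I=4\int_\D|G||G'||\nabla v|\,d\lambda,\qquad
Z=\int_{\{v\le x\}}|G|^2\frac{|\nabla v|^2}{v}\,d\lambda .
\end{gather*}
Then $Y\ge1$, and \eqref{green} applied to $|G|^2v$ gives $X\le Y+I$. On each
circle $|z|=\rho$ the set where $v>x$ has normalized measure at most $2/x$.
Moreover,
\[
|G|\le\sqrt x,\qquad\int_0^1\max_{|z|=\rho}|G'(z)|\,d\rho\le\sqrt x .
\]
By \eqref{polar} and the bound for $\nabla u$, the set $\{v>x\}$ contributes at
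most $8$ to $I$. Using the Cauchy--Schwarz inequality on its complement, we find
that
\[
I\le8+2\sqrt{YZ}.
\]
To estimate $Z$, define $\Psi$ on $[1,\infty)$ by
\[
\Psi(1)=\Psi'(1)=0,\qquad\Psi''(t)=\frac{x}{t(x+t)},
\]
and let $L=\log(1+x)$. Then $0\le\Psi'\le L$ and $0\le\Psi(t)\le Lt$, while
$\Psi''(t)\ge1/(2t)$ for $t\le x$. We have
\[
\Delta\bigl(|G|^2\Psi(v)\bigr)\ge|G|^2\Psi''(v)|\nabla v|^2-4L|G||G'||\nabla v|,
\]
and so \eqref{green} yields $Z\le2L(X+I)\le2L(Y+2I)$. Consequently
\[
I\le8+2\sqrt{2LY(Y+2I)}\le8+8LY+\frac{Y+2I}4,
\]
which shows that $X\le Y+I\le CLY$.

It remains to prove that $Y\le C\Lambda(y)$. Write $G=\sum G_k$, where $G_k$ has
its frequencies in $I_k$. The definition of $\Lambda$ applies to
$G_k'(\rho\zeta)$ and the weights $1$ and $u(\rho\zeta)$. By the triangle
inequality, the Cauchy--Schwarz inequality, and the bound
$\sum_k2^k\rho^{2^k-1}\le2/(1-\rho)$,
\begin{align*}
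\int_\T|G'(\rho\zeta)|^2v(\rho\zeta)\,dm(\zeta)
&\le2\Lambda(y)\Bigl(\sum_k2^{k+1}\rho^{2^k-1}\|G_k\|_2\Bigr)^2\\
&\le\frac{16\Lambda(y)}{1-\rho}\sum_k2^k\rho^{2^k-1}\|G_k\|_2^2 .
\end{align*}
Now \eqref{polar} gives $Y\le64\Lambda(y)$, and \eqref{thin} is proved.

We combine the two estimates as follows. Let $x\ge2$ and $K\ge2$, and let $g$
have at most $x$ terms. After multiplying $g$ by a character, we may assume that
at most $x/2$ of its frequencies are positive and at most $x/2$ are negative.
Call $k$ heavy if more than $x/K$ of the frequencies have their absolute value
in $I_k$. There are fewer than $K$ heavy indices. Write
\[
g=g_++g_-+g_0,
\]
where $g_+$ and $g_-$ consist of the terms with positive and negative
frequencies, respectively, that correspond to heavy indices. A frequency of
$g_+$ minus a frequency of $g_-$ belongs to $I_k\cup I_{k+1}$ for some heavy $k$.
Thus \eqref{few} applies to $\overline{g_+}\,g_-$ with $M\le2K$, and
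\[
\int_\T|g_++g_-|^2u\,dm\le\bigl(\Lambda(x/2)+CK\bigr)\|g_++g_-\|_2^2 .
\]
The polynomial $g_0$ is the sum of a constant, an analytic polynomial, and the
conjugate of an analytic polynomial. The last two satisfy the hypotheses of
\eqref{thin} with $y=x/K$. Hence
\[
\int_\T|g_0|^2u\,dm\le C(\log x)\,\Lambda(x/K)\,\|g_0\|_2^2 .
\]
Since $g_++g_-$ and $g_0$ are orthogonal in $L^2(m)$, the triangle inequality
in $L^2(u\,dm)$ and the Cauchy--Schwarz inequality lead to
\[
\Lambda(x)\le\Lambda(x/2)+CK+C(\log x)\,\Lambda(x/K).
\]
What matters is that the coefficient of $\Lambda(x/2)$ is exactly $1$. For
$x\le N$ and $N\ge16$ we may therefore use this inequality at
$x,x/2,x/4,\ldots$, at most $\log_2N$ times, to get
\[
\Lambda(x)+K\le C(\log N)^2\bigl(\Lambda(x/K)+K\bigr).
\]
After $\lceil\log N/\log K\rceil$ applications of the last inequality we obtain
\[
\Lambda(N)\le(1+K)\bigl(C(\log N)^2\bigr)^{1+\log N/\log K}.
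\]
The choice $\log K=\sqrt{\log N\log\log N}$ gives
$\Lambda(N)\le\exp(C\sqrt{\log N\log\log N})$. For $3\le N<16$ this bound is
trivial. If $f\in\PP$ is a Bloch function, then $\re f(rz)/(1+B(f))$ belongs to
$\UU$ for $0<r<1$. Letting $r\to1$, we arrive at the first assertion of our last
theorem.

\begin{thm}\label{sparse}
Let $f\in\PP$ be a Bloch function with measure $\mu$, and let $N\ge3$. For every
trigonometric polynomial $g$ with at most $N$ terms,
\[
\int_\T|g|^2\,d\mu\le(1+B(f))\,e^{C\sqrt{\log N\log\log N}}\,\|g\|_2^2 ,
\]
and for every set $E$ of $N$ positive integers,
\begin{equation}\label{sets}
\sum_{n\in E}|a_n|^2\le4(1+B(f))\,e^{C\sqrt{\log N\log\log N}} .
\end{equation}
In particular, $(a_n)\in\ell^p$ for every $p>2$. There is a Bloch function in
$\PP$ for which the supremum over $E$ of the left side of \eqref{sets} is at
least $e^{c\sqrt{\log N}}$ for all large $N$.
\end{thm}

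To get \eqref{sets}, take $g=\sum_{n\in E}\widehat\mu(n)e^{in\theta}$ and note
that
\[
\|g\|_2^4=\Bigl|\int_\T g\,d\mu\Bigr|^2\le\int_\T|g|^2\,d\mu .
\]
It follows from \eqref{sets} that the decreasing rearrangement of $(|a_n|)$ is
$O(n^{-1/2+\delta})$ for every $\delta>0$, which is the assertion about
$\ell^p$. By the Hausdorff--Young inequality, \emph{the convolution of any two
positive Zygmund measures has a density in $L^q$ for all $q<\infty$}. The lower
bound comes from the last example below. We leave open whether the factor
$\log\log N$ in \eqref{sets} is needed.

\vspace{.2cm}
\textbf{An example}. We now prove the second half of Theorem~\ref{positive}.
Assume that $\sum\omega_k/(k+1)=\infty$. The measure will be a generalized Riesz
product $\prod|F_l|^2$, of the kind studied in \cite{Bourgain93}. The point is to
find factors which have nonnegative coefficients and arbitrarily small block
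sums, and yet stay at a fixed distance from the constant $1$.

Let an integer $p\ge1$ and a number $0<\eta\le1/(2\omega_0)$ be given. For
$k\ge p$ set
\[
\Omega_k=\sum_{j=p}^k\omega_j,\qquad b_k=\frac{\omega_k}{\sqrt{\Omega_k}} .
\]
The sum $\sum_{j=p}^kb_j$ is a lower Riemann sum for
$\int_0^{\Omega_k}t^{-1/2}\,dt$, so that
\[
b_k\sum_{j=p}^kb_j\le2\omega_k .
\]
On the other hand, $S_q=\sum_{k=p}^qb_k^2$ tends to infinity with $q$, because
\[
\Bigl(\sum_{k=p}^q\frac{\omega_k}k\Bigr)^2
\le S_q\sum_{k=p}^q\frac{\Omega_k}{k^2}\le2S_q\sum_{j=p}^q\frac{\omega_j}j .
\]
We choose $q$ with $S_q\ge2/\eta$ and define
\[
F(e^{i\theta})=\sum_{k=p}^qc_ke^{i2^k\theta},\qquad c_k=\frac{b_k}{\sqrt{S_q}} .
\]
(When $\omega_k=1$, the numbers $c_k$ are proportional to $(k-p+1)^{-1/2}$.)
Then $\|F\|_2=1$ and
\begin{equation}\label{small}
c_k\sum_{j=p}^kc_j\le\eta\,\omega_k .
\end{equation}
In particular $c_k^2\le1/2$. The frequencies in
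\[
|F|^2=1+2\sum_{p\le j<k\le q}c_jc_k\cos\bigl((2^k-2^j)\theta\bigr)
\]
are distinct, and so $\||F|^2-1\|_2^2=1-\sum c_k^4\ge1/2$. By Zygmund's
inequality for lacunary series \cite[Ch.~V, \S8]{Zygmund59}, we have
$\|F\|_6\le C\|F\|_2=C$. Therefore
\[
\frac12\le\int_\T\bigl||F|-1\bigr|\,(|F|+1)^3\,dm\le C\bigl\||F|-1\bigr\|_2
=C\sqrt{2-2\|F\|_1}.
\]
Thus there is an absolute constant $\gamma<1$ such that $\|F\|_1\le\gamma$.

We next define $P_0=1$ and $P_l=|F_1|^2\cdots|F_l|^2$ by induction. Suppose that
$P_l$ has been constructed, with nonnegative coefficients, mean $1$, and degree
$d_l$. Choose $p$ larger than all the indices $k$ used so far, with
$2^{p-1}>d_l$, and so large that
\begin{equation}\label{period}
\int_\T\sqrt{P_l}\,\varphi\,dm
\le\Bigl(1+\frac{1-\gamma}2\Bigr)\int_\T\sqrt{P_l}\,dm\int_\T\varphi\,dm
\end{equation}
for every $\varphi\ge0$ of period $2\pi2^{-p}$. The last requirement can be met
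since $\sqrt{P_l}$ is uniformly continuous. Let $A_l$ be the sum of all the
Fourier coefficients of $P_l$. We take for $F_{l+1}$ the polynomial $F$
corresponding to this $p$ and to $\eta=\min\{1/(6A_l),1/(2\omega_0)\}$.

The positive frequencies of $P_{l+1}-P_l=P_l(|F_{l+1}|^2-1)$ are of the form
$2^k-2^j+\nu$, with $p\le j<k\le q$ and $|\nu|\le d_l$. They exceed $d_l$, so
that $P_{l+1}$ has mean $1$ and retains the coefficients of $P_l$ of order at
most $d_l$. The frequencies belonging to a given $k$ lie in
$I_{k-2}\cup I_{k-1}\cup I_k$. The corresponding coefficients are nonnegative,
and by \eqref{small} their sum is at most $A_l\eta\omega_k\le\omega_k/6$. Each
$k$ is used at only one stage of the construction. It follows that $P_l\,dm$
converges weakly to a probability measure $\mu$ with nonnegative coefficients,
and that the associated function $f\in\PP$ satisfies
\[
s_k=2\sum_{n\in I_k}\widehat\mu(n)
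\le\frac{\omega_k+\omega_{k+1}+\omega_{k+2}}3\le\omega_k .
\]

It remains to show that $\mu$ is singular. Taking $\varphi=|F_{l+1}|$ in
\eqref{period}, we get
\[
\int_\T\sqrt{P_{l+1}}\,dm\le\frac{1+\gamma}2\int_\T\sqrt{P_l}\,dm,
\]
so these integrals tend to $0$. For each $l$ we may write $\mu=P_l\mu_l$, where
$\mu_l=\prod_{j>l}|F_j|^2\,dm$ is a probability measure by the same argument as
above. It is invariant under rotation through $2\pi2^{-p}$, with $p$ the integer
chosen in \eqref{period}. Let $h$ and $h_l$ be the densities of the absolutely
continuous parts of $\mu$ and $\mu_l$. Then $h=P_lh_l$ and
$\int\sqrt{h_l}\,dm\le1$, and \eqref{period} with $\varphi=\sqrt{h_l}$ gives
\[
\int_\T\sqrt h\,dm\le2\int_\T\sqrt{P_l}\,dm\longrightarrow0 .
\]
Hence $h=0$ almost everywhere, and the proof of Theorem~\ref{positive} is
complete.

\vspace{.2cm}
\textbf{Two more examples}. For the lower bound in Theorem~\ref{growth} we use
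Kahane's measure \cite{Kahane69}. Let $X_0=1$. Given $X_k$, which is constant on
each of $4^k$ equal arcs, divide each of these arcs into four equal parts. If
$X_k=h>0$ on the arc, give $X_{k+1}$ the values $h-1$, $h+1$, $h+1$, $h-1$ on
the four parts, and otherwise give it the value $0$. Kahane showed that the weak
limit $\mu$ of $X_k\,dm$ is a Zygmund measure, so the associated $f\in\PP$ is a
Bloch function. The sequence $(X_k)$ is a simple random walk started at $1$ and
stopped at $0$. Hence $m\{X_j>0\}\ge c(j+1)^{-1/2}$, and
\[
\|X_k\|_2^2=1+\sum_{j<k}m\{X_j>0\}\ge c\sqrt k .
\]
Let $r=1-4^{-k}$, $k\ge1$. The values of $X_k$ are the averages of $\mu$ over
the arcs of the $k$th generation, and so $X_k(\zeta)\le C\re f(r\zeta)$. This
gives
\[
1+\sum_{n=1}^\infty|a_n|^2r^{2n}\ge c\sqrt k .
\]
By Parseval's identity for $f'$, the sums $\sum_{n\in I_j}|a_n|^2$ are bounded.
The terms with $n>4^k$ therefore contribute a bounded amount, and we conclude
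that $\sum_{n\le N}|a_n|^2\ge c\sqrt{\log N}$ for all large $N$.

For the lower bound in Theorem~\ref{sparse} we use the bounded products of Salem
and Zygmund \cite{SZ47}. Divide the positive integers into consecutive intervals
$\Gamma_1,\Gamma_2,\ldots$, where $\Gamma_l$ has $4^l$ elements, and set
\[
W_l(\theta)=1+\frac12\im\prod_{j\in\Gamma_l}\bigl(1+i2^{-l}\cos4^j\theta\bigr).
\]
Every partial product on the right has modulus at most $\sqrt e<2$, so that
$0<W_l<2$. Collecting terms according to the largest index $j$, we have
\[
W_1\cdots W_L=1+\sum_{l\le L}\sum_{j\in\Gamma_l}Q_j(\theta)\cos4^j\theta,
\]
where, for $j\in\Gamma_l$,
\[
Q_j=2^{-l-1}\,W_1\cdots W_{l-1}\,
\re\prod_{j'\in\Gamma_l,\ j'<j}\bigl(1+i2^{-l}\cos4^{j'}\theta\bigr).
\]
Thus $Q_j$ is real, $|Q_j|\le1$, and its degree is less than $4^j/3$. Let $q_j$
be the analytic polynomial with boundary values $e^{i4^j\theta}Q_j(\theta)$. Its
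frequencies lie between $\frac23 4^j$ and $\frac43 4^j$, so Bernstein's
inequality and the maximum principle give
\[
|q_j'(z)|\le\tfrac43\,4^j|z|^{\frac23 4^j-1}.
\]
It follows that $f=1+\sum_jq_j$ is a Bloch function. It belongs to $\PP$, since
the partial sums that end at the last element of some $\Gamma_L$ have positive
real part.

Consider the integers $n=\nu_1+\cdots+\nu_L$, where each $\nu_l$ is either $0$
or $\pm4^j$ with $j\in\Gamma_l$. There are at most $4^{L(L+3)/2}$ of them. An
integer has at most one representation as $\sum\epsilon_j4^j$ with
$\epsilon_j\in\{0,\pm1\}$, and hence
\[
\widehat\mu(n)=\prod_{l\le L}\widehat W_l(\nu_l),\qquad
\widehat W_l(0)=1,\qquad\widehat W_l(\pm4^j)=2^{-l-2}\quad(j\in\Gamma_l).
\]
The sum of $|\widehat\mu(n)|^2$ over these integers is therefore $(9/8)^L$. If
$E$ is the set of the positive ones, then
\[
\sum_{n\in E}|a_n|^2=2\bigl((9/8)^L-1\bigr).
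\]
Given a large $N$, we take the largest $L$ with $4^{L(L+3)/2}\le N$ and enlarge
$E$ to a set of $N$ elements. Then $L\ge c\sqrt{\log N}$, and the lower bound in
Theorem~\ref{sparse} follows.

\end{document}
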